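\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfpsi}{\boldsymbol{\psi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

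\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}
\title{Equiangular Tight Frames from Graph Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equiangular tight frame (ETF) is a packing of $n$ lines in dimension $d$ that attains the Welch bound.
Fickus, Mixon and Jasper used hyperovals to construct ETFs with $n=m(mq+q-1)$ and $d=(m+1)(mq+q-1)/(q+1)$ when $m=q$ is a power of two.
Later work reached infinitely many $m$ for certain special $q$.
We show that for every $q\geq2$ and all sufficiently large $m$, a complex ETF of this size exists if and only if $d$ is an integer.
The result extends to many fractional $q$, and the method gives an explicit ETF of 161 vectors in dimension 46.
It also gives new infinite families of real ETFs, and hence of strongly regular graphs.
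In particular, the redundancies $n/d$ of real ETFs are dense in $[1,\infty)$.
The construction joins small tight frames along a decomposition of a complete graph.
\end{abstract}

\section{Introduction}

How far apart can $n$ lines through the origin of $\bbR^d$ or $\bbC^d$ be?
If $n>d$ and the lines are spanned by $\set{\bfphi_i}_{i=1}^n$, then the Welch bound~\cite{Welch74} states that
\begin{equation}
\label{eq.Welch}
\max_{i\neq j}\frac{\abs{\ip{\bfphi_i}{\bfphi_j}}}{\norm{\bfphi_i}\norm{\bfphi_j}}
\geq\biggl[\frac{n-d}{d(n-1)}\biggr]^{\frac12}.
\end{equation}
The left side is the \textit{coherence}.
Vectors of equal norm attain the bound exactly when they form an \textit{equiangular tight frame} (ETF)~\cite{StrohmerH03}.
We call $n/d$ the \textit{redundancy} of the frame.

ETFs are used in communications~\cite{StrohmerH03} and quantum information theory~\cite{Zauner99}, and real ETFs correspond to a class of strongly regular graphs~\cite{Waldron09}.
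For most $(d,n)$ it is not known whether a complex ETF exists; see~\cite{FickusM15} for a survey.
The known constructions use, among other things, conference matrices~\cite{StrohmerH03}, difference sets~\cite{XiaZG05}, relative difference sets~\cite{FickusM21} and block designs.
The last of these give the \textit{Steiner ETFs} of~\cite{GoethalsS70,FickusMT12}.

Fickus, Mixon and Jasper~\cite[Theorem~1]{FickusMJ16} adapted the Steiner construction to projective planes with hyperovals.
For $q=2^e$ they obtained ETFs with $d=q^2+q-1$ and $n=qd$.
This is the case $m=q$ of
\begin{equation}
\label{eq.negative}
d=\frac{(m+1)(mq+q-1)}{q+1},
\quad
n=m(mq+q-1),
\end{equation}
for which the Welch bound is $1/(m+1)$.
The second family in their theorem also has this form, with $(q,m)=(2^e+1,2^e)$.
The case $q=2$ is that of Tremain ETFs~\cite{FickusJMP18}.

The strongest results we know of for~\eqref{eq.negative} are due to Fickus and Jasper~\cite{FickusJ19}, who call these parameters \textit{$K$-negative}, where $K=q+1$.
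They use group divisible designs to enlarge a given $K$-negative ETF.
This yields infinitely many when $K-2$ is a prime power, when $K-1$ is a power of two, and when $K\in\set{8,12,20,30,42,56,342}$.
The method needs an initial ETF, which also restricts the residue classes of $m$ that it reaches.
Thus $K=14$ is missing from the list, and the families they give for $K=4$ have $m\equiv2\bmod 8$ or $m\equiv6\bmod60$.

In this paper we remove both restrictions.
We prove that \emph{for every $q\geq2$ and all sufficiently large $m$, a complex ETF with parameters~\eqref{eq.negative} exists if and only if $d$ is an integer.}
This is a case of Theorem~\ref{thm.main}, which concerns the parameters
\begin{equation}
\label{eq.general}
v=mtu+\eps(u-t),
\quad
n=mv,
\quad
d=\frac{(mt+\eps)v}{t+u},
\end{equation}
where $t,u$ are positive integers and $\eps=\pm1$.
Taking $(t,u,\eps)=(1,q,1)$ gives~\eqref{eq.negative}.
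Taking $(1,q,-1)$ gives the parameters of Steiner ETFs, whose asymptotic existence follows from Wilson's theorem~\cite{Wilson75,FickusMT12}.
Taking $t>1$ amounts to replacing $q$ by the fraction $u/t$.

The method has two further consequences.
First, it gives infinitely many \emph{real} $K$-negative ETFs for every $K\geq3$ not divisible by $4$ (Theorem~\ref{thm.real}).
The real families of~\cite{FickusJMP18,FickusJ19} have $K\in\set{3,5,6,10,15}$.
Second, it shows that \emph{the redundancies of real ETFs are dense in $[1,\infty)$} (Theorem~\ref{thm.dense}).
To our knowledge, the only limit points previously known in the real case were the positive integers and the numbers $K/(K-1)$ with $K$ an integer.

The idea is as follows.
A hyperoval ETF contains, in disguise, a single large root system of type $A$, and the hyperoval serves to fit a design around it.
We replace this root system by many small tight frames.
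When $q=3$ these are the columns of
\begin{equation}
\label{eq.small tiles}
\setlength{\arraycolsep}{3pt}
\left[\begin{array}{rr|rrrr}1&1&1&1&0&0\\1&-1&0&0&1&1\end{array}\right],
\quad
\left[\begin{array}{ccc|cc}1&1&1&1&0\\1&\omega&\omega^2&0&1\end{array}\right],
\end{equation}
where $\omega$ is a primitive cube root of unity.
The pieces have bounded size, so a general theorem on decompositions of dense graphs supplies the rest of the design.
The price is that $m$ must be large.
We give no explicit threshold, and we do not settle the case $m=q$ when $q$ is not a power of two.

Section~II collects the facts we use.
Section~III gives the construction, an example with $(d,n)=(46,161)$, and the main theorem.
Section~IV treats real ETFs and ends with open problems.

\section{Background}

\subsection{Tight frames and Hadamard matrices}

We write $\bfone$ and $\bfJ$ for all-ones vectors and matrices, and $\bfdelta_i$ for standard basis vectors.
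Let $\bfPhi$ be the matrix with columns $\set{\bfphi_i}_{i=1}^n$.
These vectors are an \textit{$a$-tight frame} for their span if the \textit{frame operator} $\bfPhi\bfPhi^*$ is $a$ times an orthogonal projection, where $a>0$.
Equivalently, the \textit{Gram matrix} $\bfG=\bfPhi^*\bfPhi$ satisfies $\bfG^2=a\bfG$~\cite[Lemma~1]{FickusMJ16}.
Every self-adjoint solution of this equation is positive semidefinite and hence a Gram matrix, of real vectors if $\bfG$ is real.
A tight frame is an ETF for its span if $\norm{\bfphi_i}^2$ is a constant $s>0$ and $\abs{\ip{\bfphi_i}{\bfphi_j}}$ is constant for $i\neq j$.
Taking traces shows that the span then has dimension $ns/a$.

A \textit{Hadamard matrix} of order $m$ is an $m\times m$ matrix $\bfH$ with unimodular entries and $\bfH^*\bfH=m\bfI$.
By scaling columns, we always take its first row to be all ones.
Deleting that row leaves an $(m-1)\times m$ \textit{unimodular simplex}, whose frame operator is $m\bfI$ and whose distinct columns have inner product $-1$.
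Fourier matrices are complex Hadamard matrices of every order.
Real ones exist of order $2$ and of order $P+1$ for each prime $P\equiv3\bmod4$~\cite{Paley33}, and they are closed under Kronecker products.

\subsection{Graph decompositions}

An \textit{$F$-decomposition} of a graph is a partition of its edges into copies of the graph $F$.
We need the following case of a theorem of Barber, K\"uhn, Lo and Osthus.

\begin{lemma}[{\cite[Theorem~1.2]{BarberKLO16}}]
\label{lem.decomposition}
Let $F$ be a $k$-regular graph with $k\geq1$.
There exist $\eta>0$ and $v_0$ with the following property.
Let $\Gamma$ be a graph on $v\geq v_0$ vertices with minimum degree at least $(1-\eta)v$.
If $k$ divides every degree of $\Gamma$, and the number of edges of $F$ divides that of $\Gamma$, then $\Gamma$ has an $F$-decomposition.
\end{lemma}

\section{New ETFs from graph decompositions}

We begin by isolating the mechanism behind the constructions of~\cite{GoethalsS70,FickusMT12,FickusMJ16,FickusJ19}.
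The vectors come in groups, any two groups interact through a single inner product, and Hadamard matrices spread that inner product evenly.
The sign $\eps$ goes back to the extended building sets of Davis and Jedwab~\cite{DavisJ97}, and a similar mechanism underlies the strongly regular graphs of Wallis, Fon-Der-Flaass and Muzychuk~\cite{Muzychuk07}.

\begin{lemma}
\label{lem.gluing}
Let $a,s>0$.
For each $j$ in a finite set $\calV$ of points, let $\bfPsi_j$ be a matrix with columns $\set{\bfpsi_{j,i}}_{i=1}^{m_j}$, all in one space.
Suppose that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
$\bfPsi_j^*\bfPsi_j^{}=t_j\bfI+\eps_j\bfdelta_1^{}\bfdelta_1^*$, where $\eps_j=\pm1$ and $m_jt_j+\eps_j=s$;
\item
for $j\neq j'$, the matrix $\bfPsi_j^*\bfPsi_{j'}^{}$ has exactly one nonzero entry, and it is unimodular;
\item
$\sum_j m_j\bfPsi_j^{}\bfPsi_j^*$ is $a$ times an orthogonal projection.
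\end{enumerate}
Let $\bfH_j$ be a Hadamard matrix of order $m_j$.
Then the $n=\sum_jm_j$ columns of the matrices $\bfPhi_j=\bfPsi_j\bfH_j$ form an ETF for a space of dimension $ns/a$.
\end{lemma}

\begin{proof}
Since $\bfH_j^*\bfdelta_1=\bfone$, (i) gives $\bfPhi_j^*\bfPhi_j^{}=m_jt_j\bfI+\eps_j\bfJ$.
This has diagonal entries $s$ and unimodular entries elsewhere.
For $j\neq j'$, write $\bfPsi_j^*\bfPsi_{j'}^{}=z\bfdelta_i^{}\bfdelta_{i'}^*$ with $\abs{z}=1$.
The $(l,l')$ entry of $\bfPhi_j^*\bfPhi_{j'}^{}$ is then $z\overline{\bfH_j(i,l)}\bfH_{j'}(i',l')$, which is unimodular.
Finally, $\bfPhi_j^{}\bfPhi_j^*=m_j\bfPsi_j^{}\bfPsi_j^*$, so (iii) gives tightness.
\end{proof}

Both families of~\cite[Theorem~1]{FickusMJ16} arise from this lemma with $t_j=1$.
There, $\calV$ is an affine or projective plane of order $q$, the coordinates are its lines, and each point lies on zero or two lines of a dual hyperoval.
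A point of the first kind has $\bfpsi_{j,1}=\bfzero$ and $m_j=q+2$.
A point on two such lines $L,L'$ has $\bfpsi_{j,1}=\bfdelta_L-\bfdelta_{L'}$ and $m_j=q$.
In both cases the other $\bfpsi_{j,i}$ are the basis vectors of the remaining lines through $j$.

For an example of a different kind, take a solution of Kirkman's schoolgirl problem.
This consists of seven partitions of $15$ points into triples, such that each pair of points lies in exactly one triple~\cite{RayChaudhuriW71}.
List the first partition twice, giving eight partitions.
Add eight new points, and adjoin the $i$th new point to every triple of the $i$th partition.
This gives $40$ blocks of size four.
Next split the new points into four couples, and take the six unions of two couples as further blocks.
We now have $23$ points and $46$ blocks, and each point lies in eight blocks.
Two points in a repeated triple share two blocks, the two points of a couple share three, and any other two points share one.

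Index the coordinates of $\bbC^{46}$ by the blocks.
If $B,B'$ are the blocks containing a repeated triple, give its three points the first vectors $\bfdelta_B+\omega^k\bfdelta_{B'}$, $k=0,1,2$.
For each couple, choose two blocks $B,B'$ containing it, and give its points the first vectors $\bfdelta_B\pm\bfdelta_{B'}$.
Each point also receives the basis vectors of its six other blocks.
Then (i) holds with $m_j=7$, $t_j=\eps_j=1$ and $s=8$.
Condition (ii) is clear for points that share one block.
It holds within a repeated triple because $\abs{1+\omega}=1$.
It holds within a couple because the first vectors are orthogonal, so only the third shared block contributes.
The off-diagonal entries of $\sum_j\bfPsi_j^{}\bfPsi_j^*$ cancel, leaving $4\bfI$, so (iii) holds with $a=28$.

We obtain an ETF of $161$ vectors for $\bbC^{46}$, which is~\eqref{eq.negative} with $(q,m)=(3,7)$.
It appears to be new.
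It lies outside the families of~\cite{FickusJ19} quoted above.
It is not a Steiner ETF since $s+1$ does not divide $n$, and it does not come from a difference set since $n-1$ does not divide $d(d-1)$.

To generalize the example, fix positive integers $t,u$ and a sign $\eps$, and put $p=t+u$.

\begin{definition}
\label{def.tile}
A \textit{tile} for $(t,u,\eps)$ is a nonempty finite sequence of vectors whose Gram matrix $\bfG$ satisfies $\bfG^2=p\bfG$, has diagonal entries in $\set{t,t+\eps}$, and has off-diagonal entries of modulus $0$ or $1$.
Vectors of squared norm $t$ are \textit{ordinary}, and the others are \textit{special}.
A tile with no special vectors is \textit{plain}.
The \textit{graph} of a tile joins two of its vectors when they are not orthogonal.
\end{definition}

The matrices in~\eqref{eq.small tiles} are tiles for $(1,3,1)$.
Plain tiles amount to unit gain graphs with two eigenvalues, which are studied in~\cite{WissingD22}.
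As we recall it, Fickus, Jasper and Myers have also used equal norm frames of this kind to build ETFs, under the name \textit{compatible orthobiangular tight frames}.
We have not been able to consult that work, and we claim no priority for Lemma~\ref{lem.gluing} itself.

The diagonal of $\bfG^2=p\bfG$ shows that a vector of squared norm $w$ has degree $w(p-w)$ in the graph of its tile.
So ordinary vectors have degree $tu$, and special vectors have degree $(t+\eps)(u-\eps)$.
The number $v$ in~\eqref{eq.general} is chosen so that
\begin{equation}
\label{eq.degree}
v-1=(t+\eps)(u-\eps)+(m-1)tu.
\end{equation}
That is, a vertex of the complete graph on $v$ points has room for exactly one special vector and $m-1$ ordinary ones.
The next result reduces the construction of large ETFs to arithmetic with a fixed set of tiles.

\begin{lemma}
\label{lem.completion}
Fix tiles $T_1,\dotsc,T_k$ for $(t,u,\eps)$, with $T_1$ plain.
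Let $T_i$ have $n_i$ vectors, of which $\ell_i$ are special, and let $\gamma=\gcd\set{n_i:\ell_i=0}$.
For all sufficiently large $m$, the following holds, with $v$ as in~\eqref{eq.general}.
If there are integers $c_i\geq0$ such that
\begin{equation}
\label{eq.arithmetic}
\sum_{i=1}^kc_i\ell_i=v,
\quad
\sum_{i=1}^kc_in_i\equiv mv\bmod\gamma,
\end{equation}
then an ETF with parameters~\eqref{eq.general} exists.
It can be taken real if the tiles are real and there is a real Hadamard matrix of order $m$.
\end{lemma}

\begin{proof}
The sizes of the plain tiles generate the multiples of $\gamma$ modulo $n_1$.
So, after replacing their coefficients by suitable values in $\set{0,\dotsc,n_1-1}$, we may assume that the congruence in~\eqref{eq.arithmetic} holds modulo $n_1$.
For large $m$ we then have $c_i\leq v$ for all $i$.
Take $c_i$ copies of each $T_i$, and put $h=\sum_in_i$.
Each copy has at most $h$ vectors, and there are at most $hv$ vectors in all.

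We first assign these vectors to the points of a $v$-element set $\calV$, subject to three rules:
vectors of one copy go to distinct points, two copies share at most one point, and no point receives more than $2h+1$ vectors.
Assign the $v$ special vectors by any bijection, which obeys the rules.
Then assign the ordinary vectors one at a time.
When placing a vector of a copy $T$, exclude the points that already hold $2h+1$ vectors.
There are fewer than $v/2$ of these.
Also exclude every point used by $T$, or by a copy that shares a point with $T$.
There are at most $h^2(2h+1)$ of these.
For large $v$ some point remains, and using it preserves the rules.

The graphs of the copies are now edge-disjoint subgraphs of the complete graph on $\calV$.
Let $\Gamma$ be the graph of unused edges.
If the point $j$ holds $x_j$ ordinary vectors, then by~\eqref{eq.degree} its degree in $\Gamma$ is $(m-1-x_j)tu$.
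Since $x_j\leq2h$, this differs from $v$ by a quantity bounded independently of $m$.
The number of edges of $\Gamma$ is
\begin{equation*}
\frac{tu}2\sum_{j\in\calV}(m-1-x_j)=\frac{tu}2\Bigl(mv-\sum_{i=1}^kc_in_i\Bigr),
\end{equation*}
which is a multiple of $n_1tu/2$.
The graph $F$ of $T_1$ is $tu$-regular and has $n_1tu/2$ edges.
By Lemma~\ref{lem.decomposition}, $\Gamma$ has an $F$-decomposition when $m$ is large.
For each copy of $F$ in it, take a new copy of $T_1$ and assign its vectors to the corresponding points.
Counting degrees, the point $j$ gains exactly $m-1-x_j$ ordinary vectors.

Now place all the copies in mutually orthogonal subspaces of one space.
Let the columns of $\bfPsi_j$ be the $m$ vectors assigned to $j$, with the special one first.
They come from different copies and so are orthogonal.
This gives (i) of Lemma~\ref{lem.gluing} with $s=mt+\eps$.
Each pair of points is an edge in the graph of exactly one copy, which gives (ii).
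Each copy is $p$-tight for its span, which gives (iii) with $a=mp$.
The resulting ETF has $mv$ vectors and dimension $(mt+\eps)v/p$.
It is real if the tiles and the Hadamard matrix are real.
\end{proof}

It remains to find tiles for which~\eqref{eq.arithmetic} can always be solved.
For $t=1$ these are evident variants of~\eqref{eq.small tiles}.
For $t>1$ we assemble them from smaller matrices.

\begin{definition}
A \textit{brick} of \textit{weight} $w\geq1$ is a matrix $\bfB$ with $\bfB\bfB^*=w\bfI$ such that its entries have modulus $0$ or $1$, each column has $t$ or $t+\eps$ nonzero entries, and the inner product of any two distinct columns has modulus $0$ or $1$.
\end{definition}

In the next lemma, $x(\rho,i)$ prescribes how many copies of the $i$th brick use the coordinate $\rho$.

\begin{lemma}
\label{lem.bricks}
Fix bricks $\bfB_0,\dotsc,\bfB_k$, where $\bfB_i$ has $r_i$ rows and weight $w_i$.
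There is a constant $b_*$ with the following property.
Suppose that nonnegative integers $x(\rho,i)$ and $b_i$ satisfy
\begin{equation*}
\sum_{i=0}^kx(\rho,i)w_i=p,
\quad
\sum_{\rho=1}^Rx(\rho,i)=b_ir_i
\end{equation*}
for all $\rho=1,\dotsc,R$ and all $i=0,\dotsc,k$, respectively.
Suppose also that $b_0\leq1$, that $x(\rho,0)\leq1$ for all $\rho$, and that each $b_i$ with $i\geq1$ is zero or at least $b_*$.
Then there is a tile in $\bbC^R$ consisting of the columns of $b_i$ copies of each $\bfB_i$, with the rows of each copy placed in suitable coordinates and zeros elsewhere.
\end{lemma}

\begin{proof}
We use a standard switching argument.
Form a bipartite multigraph between the $R$ coordinates and the copies of the bricks, in which each copy of $\bfB_i$ has degree $r_i$, and $\rho$ has $x(\rho,i)$ edges to copies of $\bfB_i$.
Its degrees are at most $\max\set{p,r_0,\dotsc,r_k}$.
Call a cycle \textit{short} if it has length $2$ or $4$.
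By the assumptions on $\bfB_0$, any short cycle contains an edge $\rho B$ where $B$ is a copy of some $\bfB_i$ with $i\geq1$.
If $b_*$ is large, there is an edge $\rho'B'$, with $B'$ another copy of $\bfB_i$, whose ends are at distance at least $4$ from both $\rho$ and $B$.
Replace these two edges by $\rho B'$ and $\rho'B$.
This preserves all the prescribed counts and destroys the given cycle.

By the distance condition, no short cycle contains exactly one new edge.
A short cycle containing both is a $4$-cycle whose other two edges are parallel to the deleted ones.
So a switch never creates a $2$-cycle, and in a simple graph it creates no short cycle at all.
We can therefore remove all $2$-cycles, and then all $4$-cycles.

Now place the rows of each copy in the coordinates adjacent to it.
Two copies share at most one coordinate, so columns from different copies have inner products of modulus $0$ or $1$.
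The frame operator is diagonal, and its $\rho$th diagonal entry is $\sum_ix(\rho,i)w_i=p$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm.main}
Let $t,u$ be coprime positive integers with $t+u>2t^2$, and let $\eps=\pm1$.
For all sufficiently large $m$, a complex ETF with parameters~\eqref{eq.general} exists if and only if $d$ is an integer, that is, if and only if $t+u$ divides $(mt+\eps)(mt+2\eps)$.
\end{theorem}

\begin{proof}
We have $\gcd(t,p)=1$ and $v\equiv-t(mt+2\eps)\bmod p$.
So the two conditions are equivalent, and they are clearly necessary.
For sufficiency, we claim that there are finitely many tiles such that
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
the sizes of the plain ones have greatest common divisor $p$;
\item
the numbers $\ell_i$ of special vectors have greatest common divisor $1$.
\end{enumerate}
Assume this for now.
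By (b), every large $v$ equals $\sum_ic_i\ell_i$ for some integers $c_i\geq0$.
The Gram matrix of the $i$th tile has trace $tn_i+\eps\ell_i$, and this is $p$ times its rank.
Hence
\begin{equation*}
t\sum_ic_in_i\equiv-\eps v\equiv tmv\bmod p,
\end{equation*}
where the second congruence says that $d$ is an integer.
Canceling $t$ and using (a) gives~\eqref{eq.arithmetic}, so Lemma~\ref{lem.completion} applies.

To prove the claim, first let $t=1$, so that $p\geq3$.
Taking $p$ copies of the scalar $1$ gives a plain tile of size $p$.
If $\eps=-1$, a single zero vector is a tile with one special vector.
If $\eps=1$, then for $w\in\set{2,3}$ take the $w$ vectors $(1,\zeta)$ with $\zeta^w=1$, together with $p-w$ copies of each of $(1,0)$ and $(0,1)$.
This is a tile with $w$ special vectors.
So (a) and (b) hold.

Now let $t\geq2$.
Let $\bfB_1$ be a Hadamard matrix of order $t$, and let $\bfB_2$ be a $t\times(t+1)$ unimodular simplex.
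These are bricks of weights $t$ and $t+1$, with ordinary columns.
Every integer that is at least $t(t-1)$ is a nonnegative integer combination of $t$ and $t+1$.
Applying this to $p-t(t+1)$, we can write
\begin{equation*}
p=xt+y(t+1),\quad x\geq t+1,\quad y\geq0.
\end{equation*}
Here $y\equiv p\bmod t$, so $y$ is coprime to $t$ and in particular positive.
Apply Lemma~\ref{lem.bricks} to $R=ct$ coordinates, each used by $x$ copies of $\bfB_1$ and $y$ copies of $\bfB_2$.
For every large $c$, this gives a plain tile with $cxt+cy(t+1)=cp$ vectors.
Two consecutive values of $c$ give (a).

For (b), put $r=t+\eps\geq1$ and let $w\in\set{r,r+1}$.
Let $\bfB_0$ be an $r\times w$ Hadamard matrix or unimodular simplex.
It is a brick of weight $w$ with $w$ special columns.
Since $p-w\geq2t^2-t-1\geq t(t-1)$, we can write $p-w=x'\,t+y'(t+1)$ with $x',y'\geq0$.
Take $r+R'$ coordinates, and prescribe the triples $(x(\rho,0),x(\rho,1),x(\rho,2))$ to be
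\begin{equation*}
\begin{array}{ll}
(1,\,x',\,y')&\text{for $r$ coordinates},\\
(0,\,x,\,y)&\text{for $R'-z$ coordinates},\\
(0,\,x-t-1,\,y+t)&\text{for $z$ coordinates}.
\end{array}
\end{equation*}
Each coordinate has total weight $p$.
The sums over $\rho$ for the three bricks are
\begin{equation*}
r,\quad rx'+R'x-z(t+1),\quad ry'+R'y+zt.
\end{equation*}
Since $y$ is coprime to $t$, there are arbitrarily large $R'$ for which $t$ divides the third sum.
We then choose $z\in\set{0,\dotsc,t-1}$ so that $t$ divides the second.
Both sums grow with $R'$, so Lemma~\ref{lem.bricks} gives a tile with exactly $w$ special vectors.
The two values of $w$ are consecutive, which proves (b).
\end{proof}

Taking $(t,u,\eps)=(1,q,1)$ gives the family that contains the hyperoval parameters.

\begin{corollary}
\label{cor.negative}
Let $q\geq2$ be any integer.
For all sufficiently large $m$, a complex ETF with parameters~\eqref{eq.negative} exists if and only if $q+1$ divides $(m+1)(m+2)$.
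\end{corollary}

We make two remarks.
First, in the notation of~\cite{FickusJ19}, the parameters~\eqref{eq.general} have type $(K,L,S)=(p/t,-\eps,mt+\eps)$, except that $K$ is required to be an integer there.
Theorem~\ref{thm.main} covers, for both signs, every rational $K$ that exceeds twice its denominator.
For instance, it gives families whose redundancies tend to $\frac92$ or $\frac{19}3$.

Second, it is shown at the end of Section~III of~\cite{FickusMJ16} that the hyperoval construction does not extend to block designs other than planes.
That argument assumes that the vectors $\bfdelta_L-\bfdelta_{L'}$ form a single root system.
It does not apply here, since the number of tiles with special vectors grows with $m$.

\section{Real ETFs}

To obtain real ETFs from Lemma~\ref{lem.completion}, we need real tiles, and we need real Hadamard matrices whose orders lie in prescribed residue classes.
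We start with the latter.

\begin{lemma}
\label{lem.Hadamard}
If $m_0$ and $M>0$ are multiples of $32$, then there are real Hadamard matrices of infinitely many orders $m\equiv m_0\bmod M$.
\end{lemma}

\begin{proof}
Choose $e\in\set{1,2}$ so that $z=m_0/e$ is not $2$ modulo $3$.
For each prime power $\pi^k$ that exactly divides $M$, we choose $x,y$ with $xy\equiv z\bmod\pi^k$ and $x,y\not\equiv1\bmod\pi$.
For $\pi=2$ take $(x,y)=(4,z/4)$, both multiples of $4$.
For $\pi=3$ take $(-1,-z)$.
For $\pi\geq5$ take any $x\not\equiv0,1,z\bmod\pi$ and $y\equiv zx^{-1}\bmod\pi^k$.
Combine these choices by the Chinese remainder theorem.
Then $x-1$ and $y-1$ are coprime to $M$ and are $3$ modulo $4$.
Dirichlet's theorem gives infinitely many primes $P\equiv x-1$ and $P'\equiv y-1$ modulo $M$.
Each $e(P+1)(P'+1)$ is the order of a real Hadamard matrix and is $m_0$ modulo $M$.
\end{proof}

Our real tiles come from two known families of matrices with entries in $\set{0,\pm1}$.
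The first is defined by the recursion familiar from signed hypercubes~\cite{Huang19}:
\begin{equation*}
\bfW_1=[1],
\quad
\bfW_{g+1}=\left[\begin{array}{cc}\bfW_g&\bfI\\\bfI&-\bfW_g\end{array}\right].
\end{equation*}
By induction, $\bfW_g$ is symmetric of order $2^{g-1}$, and $\bfW_g^2=g\bfI$.

The second consists of the boundary matrices of a simplex.
For $1\leq w\leq p$, let $\bfD_w$ be the signed inclusion matrix whose rows and columns are indexed by the subsets of $\set{1,\dotsc,p}$ of sizes $w-1$ and $w$.
In the exterior algebra of $\bbR^p$ it is contraction with $\bfone$, and its adjoint is the wedge product with $\bfone$.
So for $w<p$,
\begin{equation*}
\bfD_w\bfD_{w+1}=\bfzero,
\quad
\bfD_w^*\bfD_w^{}+\bfD_{w+1}^{}\bfD_{w+1}^*=p\bfI.
\end{equation*}
It follows that $\bfG_{p,w}=\bfD_w^*\bfD_w^{}$ satisfies $\bfG_{p,w}^2=p\bfG_{p,w}^{}$.
This matrix has order $\binom pw$ and diagonal entries $w$.
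Its other entries lie in $\set{0,\pm1}$, since two distinct $w$-sets contain at most one common $(w-1)$-set.
Its off-diagonal part is a signed Johnson graph with two eigenvalues; see~\cite{FallatGHP24}.
For $w=2$ the columns of $\bfD_w$ are the roots used in the hyperoval construction.

\subsection{Real negative ETFs}

\begin{theorem}
\label{thm.real}
Let $q\geq2$ with $q\not\equiv3\bmod4$.
Put $g=4$ if $4$ divides $q$, and $g=1$ otherwise.
A real ETF with parameters~\eqref{eq.negative} exists for all sufficiently large $m$ such that $d$ is an integer and $m/g$ is the order of a real Hadamard matrix.
There are infinitely many such $m$.
\end{theorem}

\begin{proof}
Put $K=q+1$ and $v=mq+q-1$.
First let $g=1$, so that $K\equiv2$ or $3\bmod4$, and take $(t,u,\eps)=(1,q,1)$.
In the proof of Theorem~\ref{thm.main}, the plain tile and the tile with two special vectors are real.
Replace the tile with three special vectors by the one with Gram matrix $\bfG_{K,2}$.
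It has $\binom K2$ special vectors, and this number is odd.
So (a) and (b) hold with real tiles, and that proof gives a real ETF.

Now let $g=4$, so that $K\equiv1\bmod4$ and $K\geq5$.
Take $(t,u,\eps)=(4,4q,1)$ and use $m/4$ in place of $m$.
Then~\eqref{eq.general} gives $4v$ points and the same $d$ and $n$ as~\eqref{eq.negative}.
We use three square real bricks.
A Hadamard matrix of order $4$ has weight $4$ and ordinary columns.
Paley's conference matrix of order $6$~\cite{Paley33} and the matrix $\bfW_5$ of order $16$ both have weight $5$ and special columns.

Apply Lemma~\ref{lem.bricks} with $b_0=0$ to $R$ coordinates, each used by $K-5$ Hadamard bricks and four bricks of weight $5$.
The total weight at each coordinate is $4K=p$, and $4$ divides $R(K-5)$.
For a fixed large $k$, we may take $R=3^k$ with conference matrices, or $R=2^k$ with copies of $\bfW_5$.
Either choice gives a real tile with $(K-1)R$ vectors, of which $4R$ are special.
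Similarly, $4c$ coordinates, each used by $K$ Hadamard bricks, give a real plain tile of size $4cK$ for every large $c$.
So we may take $\gamma=4K$ in Lemma~\ref{lem.completion}.

For large $m$, write $v=c_13^k+c_22^k$ with $c_1,c_2\geq0$.
The corresponding copies of the first two tiles have $4v$ special vectors and $(K-1)v$ vectors in all.
The difference $n-(K-1)v=(m+1-K)v$ is divisible by $4$, since $4$ divides $m$ and $K-1$.
It is divisible by $K$, since $(m+1)v=Kd$.
Thus~\eqref{eq.arithmetic} holds, and Lemma~\ref{lem.completion} gives a real ETF.

Finally, let $K'$ be the odd part of $K$.
As $4$ does not divide $K$, we have $K\mid(m+1)(m+2)$ whenever $m\equiv-1\bmod K'$.
Lemma~\ref{lem.Hadamard} with $M=32K'$ gives infinitely many orders $m'$ of real Hadamard matrices with $gm'\equiv-1\bmod K'$, and we take $m=gm'$.
\end{proof}

\subsection{The redundancies of real ETFs}

Theorem~\ref{thm.main} reaches only finitely many ratios $p/t$ in any bounded interval.
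If we ask for infinitely many $m$ instead of all large admissible $m$, we can reach a dense set of ratios, even over the reals.
The difficulty is that $v\equiv u-t\bmod tu$ when $\eps=1$, whatever the value of $m$.
We therefore look for a tile whose number of special vectors is coprime to $tu$.

\begin{theorem}
\label{thm.dense}
Every nonempty open interval in $(1,\infty)$ contains a ratio $(t+u)/t$ such that, with $\eps=1$, a real ETF with parameters~\eqref{eq.general} exists for infinitely many $m$.
Consequently, the redundancies of real ETFs are dense in $[1,\infty)$.
\end{theorem}

\begin{proof}
Choose positive integers $\alpha,\beta$ with $\alpha+\beta$ odd and $(\alpha+\beta)/\alpha$ in the given interval.
Put $N=\binom{\alpha+\beta}{\alpha}$.
Since $\beta-\alpha$ is odd, there are arbitrarily large $g$ that are divisible by the odd part of $N$ and satisfy
\begin{equation}
\label{eq.g}
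g(\beta-\alpha)+2\equiv0\bmod32.
\end{equation}
Any such $g$ is even.
Put
\begin{equation*}
t=g\alpha-1,\quad u=g\beta+1,\quad p=g(\alpha+\beta),
\end{equation*}
and fix $g$ so large that $p/t$ lies in the interval.

We now build a tile for $(t,u,1)$ in which every vector is special.
Let $\bfG=\bfG_{\alpha+\beta,\alpha}$, which has order $N$.
For $i=1,\dotsc,N$, let $\bfU_i$ be the Kronecker product of $N$ matrices of order $2^{g-1}$, of which the $i$th is $\bfW_g$ and the rest are identities.
Each $\bfU_i$ is symmetric and satisfies $\bfU_i^2=g\bfI$.
For $i\neq j$, the entries of $\bfU_i\bfU_j$ lie in $\set{0,\pm1}$.
Let $\bfG'$ be the symmetric block matrix whose $(i,j)$ block is $\bfG(i,j)\bfU_i\bfU_j$.
Its diagonal blocks are $g\alpha\bfI=(t+1)\bfI$, and the $(i,j)$ block of its square is
\begin{equation*}
\sum_{k=1}^N\bfG(i,k)\bfG(k,j)\bfU_i\bfU_k^2\bfU_j
=p\,\bfG(i,j)\bfU_i\bfU_j.
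\end{equation*}
So $\bfG'$ is the Gram matrix of a real tile with $\ell=2^{(g-1)N}N$ vectors, all special.
Every prime factor of $32\ell$ divides $g$, while $tu\equiv-1\bmod g$.
Hence $32\ell$ is coprime to $tu$.

For the plain tile take $\bfG_{p,t}$, of size $n_1=\binom pt$.
Write $n_1=n'n''$, where $n'$ is coprime to $tu$ and every prime factor of $n''$ divides $tu$.
Consider the congruences
\begin{align*}
mtu+u-t&\equiv0\bmod32\ell n',\\
m&\equiv1\bmod n''.
\end{align*}
The first modulus is coprime to $tu$ and hence to $n''$.
So the solutions $m$ form a residue class modulo $32\ell n_1$.
By~\eqref{eq.g}, $32$ divides $u-t$, and so $32$ divides every solution.
By Lemma~\ref{lem.Hadamard}, infinitely many solutions are orders of real Hadamard matrices.

For each such $m$, the number $v=mtu+u-t$ is divisible by $\ell$, and $(m-1)v$ is divisible by $n_1$.
Thus $v/\ell$ copies of the special tile satisfy~\eqref{eq.arithmetic} with $\gamma=n_1$.
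Lemma~\ref{lem.completion} gives a real ETF once $m$ is large.
Its redundancy is $mp/(mt+1)$, which tends to $p/t$.
\end{proof}

These frames give strongly regular graphs by the usual correspondence~\cite{Waldron09}.
Scale a real ETF with parameters~\eqref{eq.general} and $\eps=1$ so that its Gram matrix is $(mt+1)\bfI+\bfSigma$.
Then $\bfSigma$ has off-diagonal entries $\pm1$ and eigenvalues $-(mt+1)$ and $mu-1$.
Change signs so that the first vector has inner product $1$ with all the others.
Deleting the first row and column of $\bfSigma$ leaves $\bfJ-\bfI-2\bfA$, where $\bfA$ is the adjacency matrix of a graph.
The quadratic equation for $\bfSigma$ shows that this graph is regular of degree $m^2tu/2$, with eigenvalues $mt/2$ and $-mu/2$ on $\bfone^\perp$.
This determines its parameters.

\begin{corollary}
For each pair $(t,u)=(1,q)$ in Theorem~\ref{thm.real}, and each pair $(t,u)$ provided by Theorem~\ref{thm.dense}, there are infinitely many $m$ for which there is a strongly regular graph with parameters
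\begin{equation*}
\Bigl((mt+1)(mu-1),\ \tfrac{m^2tu}2,\ \tfrac{m^2tu}4+\tfrac{m(t-u)}2,\ \tfrac{m^2tu}4\Bigr).
\end{equation*}
\end{corollary}

We close with two problems.
The inequality $t+u>2t^2$ was used only to build tiles, and Theorem~\ref{thm.dense} shows that infinite families exist far outside this range.

\begin{problem}
Does Theorem~\ref{thm.main} hold for all coprime $t$ and $u$?
\end{problem}

Hyperovals give~\eqref{eq.negative} already at $m=q$ when $q$ is a power of two, and our example gives it at $m=7$ when $q=3$.
This suggests that the true threshold is far below what Lemma~\ref{lem.decomposition} provides.

\begin{problem}
Can the threshold in Corollary~\ref{cor.negative} be bounded by a polynomial in $q$?
Is there an ETF with $m=q$ for some $q$ that is not a power of two, such as $(d,n)=(11,33)$?
\end{problem}

\end{document}
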